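\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\Log}{\operatorname{Log}}

\numberwithin{equation}{section}
\title{Lagrangian Spiral Structures and a Mean Value Theorem\\ for Contraction and Winding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lagrangian rotating contracting structures were proposed as finite-time counterparts of stable spirals in unsteady planar flows. They are detected by combining the Lagrangian-averaged vorticity deviation (LAVD) with area loss. We show that this test is neither necessary nor sufficient for particles to spiral, and we replace it with one that can be proved in both directions.

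Each pair of particles is assigned an objective complex exponent. Its real part measures the change in separation, and its imaginary part is the total winding angle. Our main theorem states that, in any bounded $C^1$ planar flow, the exponent of every pair whose separation changes is attained exactly, full turns included, by an infinitesimal line element within an explicit distance of the pair. A second theorem is a sharp inequality that bounds the exponent of a pair by those of the line elements along any simple arc joining it.

On convex regions this yields a closed-form test on the deformation gradient that is necessary and sufficient for all pairs to meet prescribed bounds on contraction, winding and spiral pitch. For other shapes the bounds hold with a correction that depends only on the initial geometry. Earlier results of this kind control winding or contraction separately.
\end{abstract}

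\noindent\textbf{Inward spiraling means that particles a finite distance apart approach each other while they circle each other. The diagnostics used to detect it are computed along single trajectories. We prove that the deformation gradient, with its rotation angle followed continuously in time, records every combination of contraction and winding experienced by particle pairs. It also certifies spiraling throughout a region, which vorticity and area loss cannot do.}

\section{Introduction}

Material vortices in unsteady flows are commonly defined by objective properties of their boundaries, such as uniform stretching \cite{HB13} or a uniform value of the Lagrangian-averaged vorticity deviation (LAVD) \cite{HHFH16}. These definitions are poorly suited to convergent flows, in which material is drawn inward and wound up.

Beron-Vera \cite{BV26a} addressed this situation by introducing \emph{Lagrangian rotating contracting structures} (LRCS): material regions that contain elevated LAVD and lose area. They are meant to extend the stable spiral, with eigenvalues of negative real part and nonzero imaginary part, to finite times and finite regions. The evidence in \cite{BV26a} consists of three geophysical examples, and no theorem connects the two conditions with spiraling.

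Two later papers bear on this gap. In \cite{BV26c}, area loss is refined into four nested contraction conditions, the strongest being a negative-definite rate of strain along the trajectory. Bounds on finite separations are derived there, but rotation is not part of the conditions. In \cite{BV26b}, LAVD is used to classify coherent sets, and the rotation of material markers is observed not always to follow it. On the side of rotation, the polar rotation angle \cite{FH16} is known to differ from the angle accumulated by the vorticity \cite{H16}.

The closest rigorous result comes from surface dynamics. Improving on \cite{BB13}, Florio \cite{Fl19} proved that the winding angle of two particles equals that of a line element on the segment between them. That theorem says nothing about the length of the element, just as the usual mean value inequality says nothing about its rotation. A spiral is characterized by the two together: its pitch is the contraction per unit angle. Stretching and rotation are treated jointly, through complex logarithms, in quasiconformal theory \cite{AIPS15}, where the aim is to bound them in terms of the distortion of the map.

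Here we compare the joint quantity for pairs directly with that for line elements. Theorem~\ref{thm:mvt} shows that contraction and winding are matched \emph{simultaneously and exactly} by a single line element. This is a mean value theorem for a complex-valued quantity, and the element cannot in general be found on the segment. Theorem~\ref{thm:arc} gives a sharp local inequality that contains both Florio's theorem and the mean value inequality, and that also controls the pitch. To our knowledge both theorems are new.

Section~\ref{sec:setup} defines the exponents. Section~\ref{sec:fail} shows how the LRCS test fails in each direction. Section~\ref{sec:lss} defines spiral structures, states the theorems and gives the detection procedure. Exactly solvable examples follow in Section~\ref{sec:examples}. The two theorems are proved in the appendices.

\section{Setup}\label{sec:setup}

We identify the plane with $\C$. The velocity $u(z,t)\in\C$ and its spatial gradient are continuous on $D\times[t_0,t_1]$, where $D$ is open. The flow may be compressible. We write $F^t$ for the flow map from $t_0$ to $t$, and set $F=F^{t_1}$ and $T=t_1-t_0$. All trajectories considered are assumed to stay in $D$.

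Let $\omega$ be the vorticity and $\bar\omega(t)$ its mean over a bounded reference region. Then
\begin{align}
    \mathrm{LAVD}(x)=\int_{t_0}^{t_1}\bigl|\omega(F^t(x),t)-\bar\omega(t)\bigr|\,dt,
    \qquad
    \Omega:=\frac12\int_{t_0}^{t_1}\bar\omega(t)\,dt ,
\end{align}
where $\Omega$ is the mean rotation angle.

For distinct initial positions $a,b$, and for a point $x$ with a unit direction $v$, define the \emph{pair exponent} and the \emph{element exponent} by
\begin{align}\label{eq:exponents}
    \Lambda(a,b):=\log\frac{F(b)-F(a)}{b-a}-i\Omega,
    \qquad
    \lambda(x,v):=\log\frac{DF(x)v}{v}-i\Omega .
\end{align}
With $F^t$ in place of $F$, both quotients are nonzero for all $t$ and equal $1$ at $t_0$. The logarithms are continued in time from $\log 1=0$. Thus $e^{\Re\Lambda}$ is the ratio of final to initial separation, and $\Im\Lambda$ is the total angle through which the pair turns relative to the mean rotation.

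Both exponents are objective. If the observer rotates by an angle $\phi(t)$, then each logarithm and $i\Omega$ decrease by the same amount $i(\phi(t_1)-\phi(t_0))$. Translations change nothing.

The exponents are continuous. For nearby points, $F^t(b)-F^t(a)$ is the integral of $DF^t$ along the segment $[a,b]$, and so
\begin{align}\label{eq:limit}
    \Lambda(a,b)\to\lambda(x,v)\quad\text{as}\quad a,b\to x,\quad \frac{b-a}{|b-a|}\to v .
\end{align}

The element exponents at a point are easy to describe. Write $DF(x)v=F_zv+F_{\bar z}\bar v$ and $\mu=F_{\bar z}/F_z$. The Jacobian $J=|F_z|^2-|F_{\bar z}|^2$ is positive at all times, so $|\mu|<1$ and
\begin{align}\label{eq:ovalparam}
    \lambda(x,v)=\log F_z-i\Omega+\Log\bigl(1+\mu\bar v^{2}\bigr).
\end{align}
Here $\log F_z$ is continued in time and $\Log$ is the principal branch. Let $\sigma_1\ge\sigma_2$ be the principal stretches, and put
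\begin{align}
    \ell:=\tfrac12\log J,\qquad
    \delta:=\tfrac12\log(\sigma_1/\sigma_2),\qquad
    \theta:=\Im\log F_z-\Omega .
\end{align}
The field $\theta$ is the polar rotation angle of \cite{FH16}, unwrapped in time and measured from the mean rotation. We have $|F_z|=e^{\ell}\cosh\delta$ and $|\mu|=\tanh\delta$.

Define the \emph{oval} $O(x)$ as the set of values $\log F_z-i\Omega+\Log(1+m)$ with $|m|\le|\mu|$. Expanding the inequality $|m|^2\le\tanh^2\delta$ gives
\begin{align}\label{eq:oval}
    O(x)=\Bigl\{\xi+i\eta:\ |\eta-\theta|<\tfrac\pi2,\ \ \cosh(\xi-\ell)\le\cosh\delta\,\cos(\eta-\theta)\Bigr\}.
\end{align}
This set is convex, because $\log\cosh X-\log\cos Y$ is a convex function. Its center is $\ell+i\theta$, its half-width is $\delta$, and its half-height is $\arctan(\sinh\delta)<\pi/2$. As $v$ goes once counterclockwise around the unit circle, $\lambda(x,v)$ goes twice clockwise around $\partial O(x)$. When $\delta=0$ the oval is a point.

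\section{LAVD and area loss do not determine spiraling}\label{sec:fail}

A line element $d(t)=DF^t(x)v$ obeys $\dot d=u_zd+u_{\bar z}\bar d$, where $u_z=\frac12(\nabla\cdot u+i\omega)$. Integrating $\dot d/d$ along the trajectory gives
\begin{align}\label{eq:identity}
    \lambda(x,v)=\ell(x)+\frac i2\int_{t_0}^{t_1}(\omega-\bar\omega)\,dt+\int_{t_0}^{t_1}u_{\bar z}\,\frac{\bar d}{d}\,dt .
\end{align}
The LRCS test uses the first term and the modulus of the integrand in the second. It omits the third, which is due to strain. That term can cancel the rotation of the second, and it can also produce rotation by itself. Both flows below have $t_0=0$, and $\bar\omega=0$ on a large disc $D$ centered at the origin.

\begin{proposition}\label{prop:pos}
There is a smooth steady flow with the following properties for every $T>0$. The rate of strain is negative definite everywhere. The LAVD has a unique maximum, equal to $T$, at a fixed point. Yet $|\Im\Lambda(a,b)|<\pi$ for all pairs.
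\end{proposition}

\begin{proof}
Choose a smooth real function $g(x,y)$, compactly supported in $D$, with $g(0,0)=0$, $g_x(0,0)=1$ and $|g_x|<1$ elsewhere. Let $u=-kz+ig$, where $z=x+iy$ and $k>\max|\nabla g|$. The rate of strain is negative definite, the origin is fixed, and $D$ is forward invariant. The vorticity $g_x$ has zero mean, so the LAVD equals $T$ at the origin and is smaller elsewhere.

The horizontal motion is $\dot x=-kx$. A separation vector therefore either stays vertical or stays in one of the open half-planes $\pm\Re z>0$. In neither case can it turn by $\pi$.
\end{proof}

Every small disc about the origin is thus an LRCS with an arbitrarily high LAVD peak, and it satisfies all four contraction conditions of \cite{BV26c}. No two particles ever complete half a turn about each other.

\begin{proposition}\label{prop:neg}
There is a smooth, compactly supported flow with $\mathrm{LAVD}\equiv0$, and there are constants $k,c>0$, such that for arbitrarily large $T$ all pairs in the unit disc have $\Lambda=(-k+ic)T$.
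\end{proposition}

\begin{proof}
We use a rotating strain field, a familiar test of vortex criteria \cite{H05}. Take $0<s<\min\{k,\nu\}$. Let $u$ be the gradient of the potential
\begin{align*}
    -\tfrac k2|z|^2+\tfrac s2\Re\bigl(e^{-2i\nu t}z^2\bigr)
\end{align*}
after it has been multiplied by a smooth cutoff equal to $1$ near the closed unit disc. Then $\omega\equiv0$ in the whole plane.

On the unit disc, $u=-kz+se^{2i\nu t}\bar z$, and the disc is forward invariant because $s<k$. The substitution $z=e^{(-k+i\nu)t}y$ gives $\dot y=Ay$ with $Ay=-i\nu y+s\bar y$. We have $A^2=-m^2$, where $m=\sqrt{\nu^2-s^2}$. Hence
\begin{align*}
    F^t_z=e^{(-k+i\nu)t}\Bigl(\cos mt-\frac{i\nu}{m}\sin mt\Bigr),
    \qquad
    F^t_{\bar z}=e^{(-k+i\nu)t}\,\frac sm\sin mt .
\end{align*}
At $T=j\pi/m$, with $j$ a positive integer, $F_{\bar z}$ vanishes and the bracket has turned through $-j\pi$. So $\lambda=(-k+ic)T$ with $c=\nu-m>0$. The flow is linear on the disc, so $\Lambda$ has the same value.
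\end{proof}

\section{Lagrangian spiral structures}\label{sec:lss}

\subsection{Definition}

A \emph{target} is a nonempty closed convex set $K\subset\C$ that contains $\zeta-r$ whenever $\zeta\in K$ and $r\ge0$. In words, additional contraction is always allowed. The standard target is
\begin{align}\label{eq:target}
    K(\alpha,\beta,p):=\{\xi+i\eta:\ \xi\le-\alpha,\ \ \eta\ge\beta,\ \ \xi+p\eta\le0\},
\end{align}
with $\alpha,\beta>0$ and $p\ge0$. Its complex conjugate describes the opposite sense of rotation.

\begin{definition}
A material region $U(t)=F^t(U)$ is a \textbf{Lagrangian spiral structure} (LSS) with target $K$ if $\Lambda(a,b)\in K$ for all distinct $a,b\in U$.
\end{definition}

For the standard target, every separation shrinks by at least the factor $e^{-\alpha}$, and every pair turns through at least the angle $\beta$. The third inequality bounds the pitch: each full turn is accompanied by a contraction factor of $e^{-2\pi p}$ or smaller.

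\begin{remark}
Winding is visible in the final configuration. By \eqref{eq:exponents},
\begin{align*}
    F(a+rv)-F(a)=rv\exp\bigl(\Lambda(a,a+rv)+i\Omega\bigr).
\end{align*}
If $u$ is bounded on the plane, the exponent tends to zero as $r\to\infty$. The part of the initial ray from $a$ that lies beyond $b$ therefore becomes a curve that winds about $F(a)$ through the net angle $-(\Im\Lambda(a,b)+\Omega)$.
\end{remark}

\subsection{From pairs to line elements}

\begin{theorem}\label{thm:mvt}
Let $u$ be defined and bounded on $\C\times[t_0,t_1]$, and let $M=\int_{t_0}^{t_1}\sup_z|u(z,t)|\,dt$. Let $a\ne b$, and suppose that $\zeta=\Lambda(a,b)$ differs from $-i\Omega$. Then there are a point $x$ and a unit direction $v$ such that
\begin{align}\label{eq:mvt}
    \lambda(x,v)=\Lambda(a,b),
    \qquad
    |x-a|\le R:=\frac{2M}{1-e^{-|\zeta+i\Omega|}} .
\end{align}
Moreover, the set of all pair exponents and the set of all element exponents have the same closure.
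\end{theorem}

The proof is in Appendix~\ref{app:mvt}. The excluded value belongs to pairs that end with their initial separation vector and have made no net turn. In particular, the theorem covers every contracting pair. It places no restriction on the amount of strain, on $T$, or on the distance between the particles.

\begin{remark}
The result is local. Suppose $u$ is known only on $D$, let $M$ be computed there, and assume that $D$ contains the closed disc of radius $R+M$ about $a$. Multiply $u$ by a cutoff with values in $[0,1]$ that equals $1$ near this disc. Trajectories starting within distance $R$ of $a$ are unchanged, and they include that of $b$ (Step~1 of the proof). So \eqref{eq:mvt} holds for the original flow.
\end{remark}

\begin{remark}
The difficulty lies in counting full turns. If $w\neq1$ is never a value of $DF(x)v/v$, then $F(z)-wz$ is a proper local diffeomorphism of the plane, and hence is injective. This classical argument matches exponents modulo $2\pi i$. It cannot distinguish a pair that makes ten turns from one that makes none.
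\end{remark}

Combining \eqref{eq:mvt} with \eqref{eq:identity} shows how much of the LRCS criterion is valid. Let $S(x)=\int_{t_0}^{t_1}|u_{\bar z}(F^t(x),t)|\,dt$ be the accumulated deviatoric strain.

\begin{corollary}\label{cor:lavd}
Under the hypotheses of Theorem~\ref{thm:mvt}, a single trajectory, starting at a point $x$ with $|x-a|\le R$, satisfies both
\begin{align}
    \mathrm{LAVD}(x)\ge2|\Im\zeta|-2S(x)
    \quad\text{and}\quad
    \log J(x)\le2\Re\zeta+2S(x).
\end{align}
\end{corollary}

Spiraling thus forces elevated LAVD and area loss at a common point when the strain is weak. Proposition~\ref{prop:neg} shows that the strain term in the first inequality cannot be dropped.

\subsection{From line elements to pairs}

By a \emph{simple arc} we mean an injective $C^1$ map $\gamma:[0,1]\to\C$ with $\gamma'\ne0$. The quotient $(\gamma(s')-\gamma(s))/(s'-s)$, extended by $\gamma'(s)$ when $s'=s$, is continuous and nonzero on the triangle $0\le s\le s'\le1$. It therefore has a continuous logarithm $L(s,s')$. The angle of the tangent measured from the chord, full turns included, is
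\begin{align}\label{eq:phi}
    \varphi_\gamma(s):=\Im L(s,s)-\Im L(0,1).
\end{align}
It vanishes identically for a straight segment.

\begin{theorem}\label{thm:arc}
Let $\gamma$ be a simple arc from $a$ to $b$. Write $\Lambda=\Lambda(a,b)$ and $\lambda(s)=\lambda(\gamma(s),\gamma'(s)/|\gamma'(s)|)$. For every real $\kappa$,
\begin{align}\label{eq:arc}
    e^{\Re\Lambda+\kappa\Im\Lambda}
    \le\frac1{|b-a|}\int_0^1 e^{\Re\lambda(s)+\kappa\Im\lambda(s)}\,e^{\kappa\varphi_\gamma(s)}\,|\gamma'(s)|\,ds .
\end{align}
Equality holds whenever $F\circ\gamma$ is straight. In addition, $\Im\Lambda=\Im\lambda(s)+\varphi_\gamma(s)$ for some $s$.
\end{theorem}

The proof is in Appendix~\ref{app:arc}. For a segment, the case $\kappa=0$ is the mean value inequality, and the last assertion is Florio's theorem \cite{Fl19}. The cases $\kappa\neq0$ do not follow by combining these two (Section~\ref{sec:vortex}).

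For a target $K$, put $G_K:=\{x:O(x)\subset K\}$.

\begin{corollary}\label{cor:cert}
Let $K$ be a target.
\begin{enumerate}
\item[(a)] Every open LSS with target $K$, whatever its shape, starts inside $G_K$.
\item[(b)] If $[a,b]\subset G_K$, then $\Lambda(a,b)\in K$. Hence an open convex set is the initial position of an LSS with target $K$ if and only if it lies in $G_K$.
\item[(c)] Suppose a simple arc $\gamma$ joins $a$ to $b$ inside $G_K$. If $\xi+\kappa\eta\le h$ on $K$, then
\begin{align}
    \Re\Lambda(a,b)+\kappa\Im\Lambda(a,b)\le h+\log\Bigl(\frac1{|b-a|}\int_0^1e^{\kappa\varphi_\gamma}|\gamma'|\,ds\Bigr).
\end{align}
If $\pm\eta\le h$ on $K$, then $\pm\Im\Lambda(a,b)\le h+\max|\varphi_\gamma|$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), \eqref{eq:limit} puts $\partial O(x)$ in the closed set $K$, and convexity gives $O(x)\subset K$. Part (c) is immediate from Theorem~\ref{thm:arc}. For (b), note that $K$ is the intersection of the closed half-planes that contain it. Since $K$ is invariant under translation to the left, each of these has one of the forms in (c). Both corrections vanish on a segment.
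\end{proof}

The corrections in (c) depend on the initial arc alone. They do not grow with $T$ or with the deformation that the region later undergoes.

\subsection{Detection procedure}

The test $O(x)\subset K$ has a closed form. The maximum of $X+\kappa Y$ subject to $\cosh X\le\cosh\delta\cos Y$ and $|Y|<\pi/2$ occurs on the boundary, where $(\tanh X,\tan Y)=\varrho\,(1,\kappa)$ with $\varrho\ge0$. The constraint then reads $1+\kappa^2\varrho^2=(1-\varrho^2)\cosh^2\delta$. The maximum is therefore
\begin{align}
    h(\delta,\kappa)=\operatorname{artanh}\varrho+\kappa\arctan(\kappa\varrho),
    \qquad
    \varrho=\frac{\sinh\delta}{\sqrt{\cosh^2\delta+\kappa^2}} .
\end{align}
This leads to the following procedure.

\begin{enumerate}
\item Integrate the flow and its gradient, following the argument of $F^t_z$ continuously in time. Form the fields $\ell$, $\delta$ and $\theta$.

\item For the target \eqref{eq:target}, find $G_K$ from
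\begin{align}\label{eq:test}
    \ell+\delta\le-\alpha,\qquad
    \theta-\arctan(\sinh\delta)\ge\beta,\qquad
    \ell+p\theta+h(\delta,p)\le0 .
\end{align}

\item Accept every convex subset of $G_K$ as an LSS. For a chosen core particle $a$, accept as spiraling about it every particle $b$ with $[a,b]\subset G_K$.

\item For other pairs in one component of the interior of $G_K$, apply Corollary~\ref{cor:cert}(c).

\item To exclude a given contraction and winding $\zeta\neq-i\Omega$ for all partners of $a$, check that no curve $\partial O(x)$ with $|x-a|\le R$ passes through $\zeta$. Theorem~\ref{thm:mvt} makes this check conclusive.
\end{enumerate}

No level sets are extracted, and no particle pairs are advected. The conditions $\ell+\delta<0$ and $\ell<0$ are conditions (iii) and (iv) of \cite{BV26c}. The last two inequalities in \eqref{eq:test} supply the rotational information.

\begin{remark}
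Contraction in all directions can be rare. It holds on about 3\% of the area of the Hurricane Irma LRCS \cite{BV26c}. For such regions one may keep area loss as the contraction condition and use the target $\{\eta\ge\beta\}$ in place of LAVD. One may also use \eqref{eq:arc} directly. It involves only an average along the arc, and so it tolerates local stretching.
\end{remark}

\section{Examples}\label{sec:examples}

In the examples we take $t_0=0$ and $\Omega=0$, as holds for a compactly supported velocity and a large reference disc.

\subsection{Linear flows: recovery of the stable spiral}

Let the flow be steady and linear on an invariant region. If its eigenvalues are not real, it is conjugate to $\dot y=\zeta_0y$ by an orientation-preserving real-linear map $P$, where $\zeta_0$ is one of the eigenvalues. The function $Py/y$ has a bounded continuous logarithm on $\C\setminus\{0\}$, as in \eqref{eq:ovalparam}. Hence $\Lambda=\zeta_0T+O(1)$, uniformly over pairs.

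If the eigenvalues are real, a separation vector cannot cross an eigenline, and $|\Im\Lambda|<\pi$. So the region is an LSS for all large $T$, with some $\alpha>0$ and $\beta\ge\pi$, exactly when the equilibrium is a stable spiral.

\subsection{A vortex with constant inflow angle: certifying the pitch}\label{sec:vortex}

For $p>0$ and $t\in[0,1]$, let
\begin{align}
    F^t(z)=z\exp\bigl((-p+i)\,t\,\Theta(|z|)\bigr).
\end{align}
Here $\Theta$ is smooth, nonincreasing and zero for large $r$, and $\Theta(r)=n(2-r^2)$ for $r\le1$, with $n$ large. These maps are diffeomorphisms. The particles follow logarithmic spirals of pitch $p$ at different rates.

If $r=|x|$ and $v$ makes the angle $\vartheta$ with the radial direction, then
\begin{align}
    \lambda(x,v)=(-p+i)\Theta(r)+\log\bigl(1+(-p+i)\,r\Theta'(r)\cos\vartheta\,e^{-i\vartheta}\bigr).
\end{align}
The logarithm vanishes for $\vartheta=\pi/2$. Ovals have height less than $\pi$, so its imaginary part always lies in $(-\pi,\pi)$. By Corollary~\ref{cor:cert}(b), all pairs in the unit disc satisfy
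\begin{align}
    \Im\Lambda\ge n-\pi,
    \qquad
    \Re\Lambda+p\Im\Lambda\le\log\bigl(1+2n\sqrt{1+p^2}\bigr)+p\pi .
\end{align}
Their pitch $-\Re\Lambda/\Im\Lambda$ is therefore at least $p-O(n^{-1}\log n)$. This is asymptotically exact, since the pairs $(0,b)$ have pitch $p$.

Separate bounds do much worse. On the unit disc, $\sup\Re\lambda\ge-pn$ and $\sup\Im\lambda\ge2n$. Combining the separate bounds on contraction and winding over the disc thus certifies a pitch of at most $p/2$.

\subsection{Conformal bending: limits of localization}

Near the segment $[-1,1]$, let $F^t(z)=(e^{itz}-1)/(it)$ for $t\in[0,1]$, with $F^0(z)=z$. Cut off the generating velocity away from the moving image of the segment. Near the segment, $\lambda(x,v)=ix$ for every $v$, whereas
\begin{align}
    \Lambda(-1,1)=\log\sin1<0 .
\end{align}
No element on the segment changes length, so the element of Theorem~\ref{thm:mvt} must lie elsewhere. The same flow, on a thin convex neighborhood of the segment, shows that lower bounds on $\Re\lambda$ do not pass to pairs. This is why targets must allow additional contraction.

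\section{Conclusions}

Elevated LAVD together with area loss can occur where no pair of particles makes half a turn. It can also be absent where all pairs spiral inward through many turns. Strengthening the contraction requirement does not remove either defect, because both come from the strain term in \eqref{eq:identity}.

The complex exponent resolves these defects. Every combination of contraction and winding realized by a pair is realized by one line element. Conversely, bounds on line elements pass to pairs, without loss on convex regions and with a purely geometric correction on others. The analogy with stable spirals proposed in \cite{BV26a} thereby becomes a criterion with proofs in both directions.

The results are specific to two dimensions. Theorem~\ref{thm:mvt} locates the matching element only within a disc, and we have not applied the procedure to geophysical data. Doing so requires the deformation gradient, which is already computed for finite-time Lyapunov exponents, at time steps fine enough to follow one angle.

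\appendix

\section{Proof of Theorem~\ref{thm:mvt}}\label{app:mvt}

The idea of enlarging the set of points fixed by an isotopy until it is maximal, and then counting indices, comes from the work of Le Calvez \cite{LC05,LC08} and Jaulent \cite{J14} on surface homeomorphisms. We do not use their theorems. Besides elementary degree theory, we need only the Cartan--Hadamard theorem \cite{dC92}. It states that on a complete, simply connected Riemannian manifold of nonpositive curvature, every exponential map is a diffeomorphism.

Adding $i\Omega$ to all exponents, we may assume that $\Omega=0$, so that $\zeta\ne0$. Let $w=e^\zeta$, and let $B$ be the closed disc of radius $R$ about $a$. Suppose, for a contradiction, that
\begin{align}\label{eq:contra}
    \lambda(x,v)\ne\zeta\quad\text{for all }x\in B\text{ and }|v|=1 .
\end{align}

\paragraph{Step 1: the far field.}
Since $|F^t(z)-z|\le M$, the quotient $(F^t(z)-F^t(a))/(z-a)$ stays within $2M/|z-a|$ of $1$. For $|z-a|>R$, and hence $|z-a|>2M$, this gives
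\begin{align}\label{eq:far}
    |\Lambda(a,z)|\le-\log\Bigl(1-\frac{2M}{|z-a|}\Bigr)<|\zeta| .
\end{align}
So every solution $z$ of $\Lambda(a,z)=\zeta$ lies in $B$. On large circles about $a$, the function $\Lambda(a,\cdot)-\zeta$ has winding number $0$ about the origin.

\paragraph{Step 2: $\zeta$ lies outside every oval over $B$.}
By \eqref{eq:contra}, the winding number of $v\mapsto\lambda(x,v)-\zeta$ is defined for all $x\in B$. It is constant, because $B$ is connected. By Section~\ref{sec:setup}, it equals $-2$ if $\zeta$ is interior to $O(x)$, and $0$ otherwise.

Suppose it equals $-2$. Then $|F_z-w|<|F_{\bar z}|$ throughout $B$. Consider the $C^1$ function $H(z)=\Lambda(a,z)-\zeta$ on $\C\setminus\{a\}$. By \eqref{eq:limit}, its winding number on small circles about $a$ is $-2$. On large circles it is $0$. At a zero $z$, which lies in $B$,
\begin{align*}
    DH(z)=\frac{DF(z)-w}{w(z-a)},
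    \qquad
    \det DH(z)=\frac{|F_z-w|^2-|F_{\bar z}|^2}{|w(z-a)|^2}<0 .
\end{align*}
So there are finitely many zeros, each of index $-1$. Their indices must sum to $0-(-2)=2$, which is impossible. We conclude that
\begin{align}\label{eq:windzero}
    v\mapsto\lambda(x,v)-\zeta\ \text{ has winding number }0\text{ for every }x\in B .
\end{align}

\paragraph{Step 3: isotopies that fix finite sets.}
Define
\begin{align*}
    f(z)=a+\frac{F(z)-F(a)}{w},
    \qquad
    N(z,z')=\Lambda(z,z')-\zeta .
\end{align*}
The map $f$ fixes $a$ and $b$, and $N$ is a continuous logarithm of $(f(z')-f(z))/(z'-z)$.

An \emph{isotopy} will mean a family $(f_s)_{0\le s\le1}$ of homeomorphisms of $\C$ with $f_0=\mathrm{id}$ and $f_1=f$, such that $f_s(z)$ and $f_s^{-1}(z)$ are continuous in $(s,z)$. Call a finite set $X\supset\{a,b\}$ \emph{admissible} if some isotopy fixes every point of $X$ for all $s$. The set $\{a,b\}$ is admissible, as is shown by the maps
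\begin{align*}
    z\mapsto a+(b-a)\,\frac{F^t(z)-F^t(a)}{F^t(b)-F^t(a)},\qquad t_0\le t\le t_1 .
\end{align*}

For any isotopy that fixes $a$ and $b$, and any $z\neq z'$,
\begin{align}\label{eq:increment}
    \text{the increment of }\log\bigl(f_s(z')-f_s(z)\bigr)\text{ over }0\le s\le1\text{ equals }N(z,z').
\end{align}
Indeed, both sides are continuous logarithms of the same function on the connected set $\{z\ne z'\}$, and both vanish at $(a,b)$.

It follows that $N=0$ on all pairs of distinct points of an admissible set $X$. By Step~1, $X\subset B$. There is also an $\varepsilon_0>0$ such that $N(z,z')\ne0$ whenever $z,z'\in B$ and $0<|z-z'|<\varepsilon_0$. Otherwise compactness and \eqref{eq:limit} would contradict \eqref{eq:contra}. Admissible sets are therefore $\varepsilon_0$-separated subsets of $B$, and their cardinalities are bounded.

Fix an admissible set $X$ of maximal cardinality $n\ge2$ and an isotopy $(f_s)$ that fixes it. Put $\Sigma=\C\setminus X$. Each $f_s$ maps $\Sigma$ onto itself.

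\paragraph{Step 4: no trajectory in $\Sigma$ is a contractible loop.}
Suppose that $z\in\Sigma$, that $f(z)=z$, and that the loop $s\mapsto f_s(z)$ is contractible in $\Sigma$. Choose a continuous map $c:[0,1]^2\to\Sigma$ with
\begin{align*}
    c(0,s)=c(r,0)=c(r,1)=z,\qquad c(1,s)=f_s(z).
\end{align*}
Let $\varepsilon>0$ be smaller than the distance from the image of $c$ to $X$. For $|d|<\varepsilon$, define
\begin{align*}
    P_{y,d}(z')=z'+\max\{0,\,1-|z'-y|/\varepsilon\}\,d .
\end{align*}
This is the identity plus a contraction, so it is a homeomorphism. Both it and its inverse depend continuously on $(y,d)$. It sends $y$ to $y+d$, and it fixes every point at distance at least $\varepsilon$ from $y$.

Take $m$ so large that the points $c_j(s)=c(j/m,s)$ satisfy $|c_j(s)-c_{j-1}(s)|<\varepsilon$ for all $j$ and $s$. Let $h_s$ be the composition of the maps $P_{c_{j-1}(s),\,c_j(s)-c_{j-1}(s)}$, applied in the order $j=1,\dots,m$. Then $h_s$ fixes $X$, $h_s(z)=f_s(z)$, and $h_0=h_1=\mathrm{id}$. The isotopy $h_s^{-1}\circ f_s$ fixes $X\cup\{z\}$, which contradicts the maximality of $n$.

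\paragraph{Step 5: a metric with cylindrical ends.}
Consider the harmonic functions on $\Sigma$ given by
\begin{align*}
    \psi_a=-\log|z-a|,
    \qquad
    \psi_x=-\log|z-x|-2\quad(x\in X\setminus\{a\}).
\end{align*}
Let $\mathfrak m$ be the convolution of the function $\max$ on $\mathbb R^n$ with a product of smooth even probability densities supported in $[-\frac12,\frac12]$. It is smooth and convex. It equals its $j$th argument wherever that argument exceeds all the others by at least $1$.

The function $\psi=\mathfrak m\bigl((\psi_x)_{x\in X}\bigr)$ is smooth and subharmonic on $\Sigma$. It equals $\psi_x$ near each $x\in X$, and it equals $\psi_a$ near infinity. The metric $e^\psi|dz|$ therefore has curvature $-e^{-2\psi}\Delta\psi\le0$. Near $x$ it is a constant multiple of the Euclidean metric in the coordinate $\log(z-x)$. The same holds near infinity in the coordinate $\log(z-a)$. All its ends are half-infinite flat cylinders, so it is complete.

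\paragraph{Step 6: a vector field without zeros.}
Apply the Cartan--Hadamard theorem to the universal cover of $\Sigma$. For each $z\in\Sigma$, the path $s\mapsto f_s(z)$ is homotopic in $\Sigma$, with fixed endpoints, to exactly one geodesic parametrized by $[0,1]$. The initial velocity $V(z)\in\C$ of this geodesic depends continuously on $z$. If $V(z)=0$, the geodesic is constant and the path is a contractible loop. By Step~4, $V$ has no zeros.

We now compute $V$ near $x\in X$. Choose a disc about $x$ that contains no other point of $X$ and on whose punctured version $\psi=\psi_x$. If $z$ is close enough to $x$, the whole path $f_s(z)$ stays in this punctured disc. So does the curve
\begin{align*}
    s\mapsto x+(z-x)e^{sN(x,z)},
\end{align*}
because it joins $z$ to $f(z)$ and its distance from $x$ is monotone. By \eqref{eq:increment}, $\log(\,\cdot-x)$ has the same increment along both curves, so they are homotopic in the punctured disc. The second curve is straight in the coordinate $\log(z-x)$ and is therefore a geodesic. Hence
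\begin{align}\label{eq:Vnear}
    V(z)=(z-x)\,N(x,z)\quad\text{for $z$ near }x .
\end{align}

The same argument applies at infinity. The preimages of a closed disc under the maps $f_s$ form a compact set, so for large $|z|$ the whole path stays outside any given disc about $a$. Thus
\begin{align}\label{eq:Vfar}
    V(z)=(z-a)\,N(a,z)\quad\text{for large }|z| .
\end{align}

\paragraph{Step 7: the index count.}
Since $X\subset B$, \eqref{eq:Vnear}, \eqref{eq:limit} and \eqref{eq:windzero} show that $V$ has winding number $1$ on a small circle about each point of $X$. By \eqref{eq:Vfar} and Step~1, it also has winding number $1$ on a large circle. Since $V$ has no zeros in between, the outer winding number is the sum of the inner ones. This gives $1=n$, whereas $n\ge2$. So \eqref{eq:contra} is false, and \eqref{eq:mvt} is proved.

\paragraph{Step 8: the closures.}
By \eqref{eq:limit}, every element exponent is a limit of pair exponents. Conversely, every nonzero pair exponent is an element exponent. The range of $\Lambda$ is connected. If it contains $0$, then either $0$ is a limit of nonzero values, or $\Lambda\equiv0$ and hence $\lambda\equiv0$. In both cases $0$ lies in the closure of the range of $\lambda$. \qed

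\section{Proof of Theorem~\ref{thm:arc}}\label{app:arc}

The theorem rests on a weighted form of the statement that a segment is the shortest path between its endpoints. We pass to polar coordinates about one endpoint and apply a turning-tangent argument, in the spirit of \cite{Fl19}. The angle is controlled with Hopf's secant map \cite{Ho35}.

\begin{lemma}\label{lem:arc}
For every simple arc $g$ and every real $\kappa$,
\begin{align}\label{eq:lemma}
    |g(1)-g(0)|\le\int_0^1e^{\kappa\varphi_g(s)}|g'(s)|\,ds .
\end{align}
Consequently, $\varphi_g$ vanishes somewhere.
\end{lemma}

\begin{proof}
Let $L$ be the logarithm in \eqref{eq:phi} for the arc $g$. For $0<t\le1$, set
\begin{align*}
    c(t)=\log t+L(0,t),
    \qquad
    \psi(t)=\Im L(t,t)-\Im L(0,t).
\end{align*}
Then $e^{c(t)}=g(t)-g(0)$, so $c$ is an injective $C^1$ curve with $c'=g'/(g-g(0))\neq0$. The function $\psi$ is a continuous argument of $c'$. Moreover $\Im c$ is bounded, and $\Re c\to-\infty$ and $\psi\to0$ as $t\to0$.

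Put $E(t)=\exp(\Re c+\kappa\Im c)$, so that $E(t)\to0$ as $t\to0$. Call $t$ a \emph{record time} if $E(s)\le E(t)$ for all $s\le t$. With $\chi=\arctan\kappa$, we claim that
\begin{align}\label{eq:record}
    |\psi(t)-\chi|\le\pi/2\quad\text{at every record time.}
\end{align}

To prove this, consider the quotient $(c(t)-c(s))/(t-s)$ on the convex set $0<s\le t\le1$, extended by $c'(t)$ on the diagonal. It is continuous and nonzero. Let $A(s,t)$ be its continuous argument with $A(t,t)=\psi(t)$.

Choose $t_*>0$ such that $|\psi|<\pi/2$ on $(0,t_*]$. On that interval $\Re c$ is strictly increasing, and on $[t_*,1]$ it is bounded below. So for all sufficiently small $s$ we have $\Re c(t)>\Re c(s)$ for every $t>s$. Since $|A(s,s)|<\pi/2$, continuity gives $|A(s,t)|<\pi/2$ for all $t\ge s$. Now fix $t$ and let $s\to0$. The real part of $c(t)-c(s)$ tends to $+\infty$ while its imaginary part stays bounded. Hence $A(s,t)\to0$.

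If $t$ is a record time, then $\Re\bigl[e^{-i\chi}(c(t)-c(s))\bigr]\ge0$ for all $s<t$. By continuity, $A(s,t)-\chi$ stays in a single interval $[-\pi/2,\pi/2]+2\pi j$ for $0<s\le t$. Its limit as $s\to0$ is $-\chi\in(-\pi/2,\pi/2)$, so $j=0$. Taking $s=t$ proves \eqref{eq:record}.

Differentiation gives
\begin{align*}
    E'(t)=|g'(t)|\,e^{\kappa\Im L(0,t)}\,(\cos\psi+\kappa\sin\psi).
\end{align*}
The function $e^{-\kappa\psi}(\cos\psi+\kappa\sin\psi)$ has derivative $-(1+\kappa^2)e^{-\kappa\psi}\sin\psi$ with respect to $\psi$. Its maximum on $(-\pi,\pi)$ is therefore its value $1$ at $\psi=0$. By \eqref{eq:record}, $|\psi|<\pi$ at record times, and so at those times
\begin{align*}
    0\le E'(t)\le|g'(t)|\,e^{\kappa\Im L(t,t)} .
\end{align*}

Let $\mathcal R$ be the set of record times, which is closed in $(0,1]$. Each value in $(0,E(1)]$ is first reached at a record time. The image of $\mathcal R$ under the $C^1$ function $E$ has length at most $\int_{\mathcal R}|E'|\,dt$. Therefore
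\begin{align*}
    |g(1)-g(0)|\,e^{\kappa\Im L(0,1)}=E(1)\le\int_{\mathcal R}E'\,dt\le\int_0^1|g'(t)|\,e^{\kappa\Im L(t,t)}\,dt ,
\end{align*}
which is \eqref{eq:lemma}.

Finally, if $\varphi_g$ had no zero, it would have a fixed sign. The right side of \eqref{eq:lemma} would then tend to zero as $\kappa\to+\infty$ or as $\kappa\to-\infty$, which is impossible.
\end{proof}

To prove Theorem~\ref{thm:arc}, apply the lemma to the simple arc $g=F\circ\gamma$. If $L$ is the logarithm associated with $\gamma$, then by \eqref{eq:limit} the function
\begin{align*}
    L(s,s')+\Lambda(\gamma(s),\gamma(s'))+i\Omega,
\end{align*}
with $\lambda(s)$ in place of $\Lambda$ on the diagonal, is a continuous logarithm associated with $g$. Hence
\begin{align*}
    \varphi_g=\varphi_\gamma+\Im\lambda-\Im\Lambda,
    \qquad
    |g'|=e^{\Re\lambda}|\gamma'|,
    \qquad
    |g(1)-g(0)|=e^{\Re\Lambda}|b-a| .
\end{align*}
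Substituting these into \eqref{eq:lemma} gives \eqref{eq:arc}. If $g$ is straight, then $\varphi_g\equiv0$ and \eqref{eq:lemma} is an equality. A zero of $\varphi_g$ gives the last assertion. \qed

\section*{Data and Software Availability}

This work is analytical. No data were generated and no software was used.

\end{document}
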